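\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\mse}{\operatorname{MSE}}
\newcommand{\avg}{\operatorname*{avg}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Matrix completion under self-masking]{Optimal matrix completion when missingness depends on the noisy value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each entry of a noisy low rank matrix is revealed with a probability that is an unknown function $f$ of the noisy value itself. The revealed values are then biased, and existing guarantees rely on a parametric model for the noise. We show that no such model is needed. The noise may have an unknown skewed, multimodal or heavy-tailed density, and $f$ need not be monotone or continuous. If an $m\times n$ matrix of rank $r$, with $m\le n$, has bounded entries that take at least three substantially different values, and $f$ is of order $p$, then a polynomial time estimator recovers the centered matrix with mean squared error $O(r/(mp))$. This is the minimax rate even for known Gaussian noise and entries missing completely at random. With two values, recovery is impossible in general. We also estimate $f$ and the overall level of the matrix.
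\end{abstract}

\maketitle

\section{Introduction}
Consider an $m\times n$ matrix $M$, with $m\le n$, of which we see only some entries, and those only after noise has been added. The accuracy of an estimate $\hat M$ is measured by
\[
\mse(\hat M):=\frac1{mn}\sum_{i,j}\ee(\hat m_{ij}-m_{ij})^2 .
\]
Suppose that $M$ has rank $r$ and bounded entries, that the noise is of order one, and that each entry is seen independently with probability $p\ge r/m$. Then the best worst-case error is of order $r/(mp)$ \cite{klt,klopp}. The standard methods are nuclear norm minimization and singular value thresholding \cite{cr,usvt}.

In ratings, surveys and laboratory measurements, whether a value is recorded often depends on the value. This is called self-masking. Bhattacharya and Chatterjee \cite{bc} studied it by letting the entry $(i,j)$ be revealed with probability $f(m_{ij})$ for an unknown function $f$. They proved consistency for bounded rank and fixed $f$. In their model $f$ is evaluated at the noiseless entry, so a revealed value is still an unbiased measurement of $m_{ij}$. The same holds in much of the theory of non-uniform missingness \cite{klopp,machen,adss,cnxz}.

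A viewer who decides whether to report a rating, however, reacts to the actual rating $x_{ij}$. If $x_{ij}$ is revealed with probability $f(x_{ij})$, the revealed values are biased by an unknown amount that varies with the entry, and reweighting the positions does not remove the bias. Identifiability is delicate in such models even for normal data \cite{mdg}. The matrix completion methods that we know for this situation assume Gaussian noise \cite{sbj1,sbj2} or a parametric family for the entries \cite{jmj,lwwc}.

This paper treats the case where both $f$ and the noise density are unknown and nonparametric. The main result is that this kind of missingness costs only a constant factor. The centered matrix can be estimated in polynomial time with error $O(r/(mp))$, for all $m$, $n$, $r$ and $p$. There is no logarithmic factor and no condition on the singular values or vectors, and the rank need not be known. The one new structural requirement is that the entries of $M$ are not concentrated near two values, and it cannot be dropped.

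The closest earlier work is that of Li, Wang, Wong and Chan \cite{lwwc}. For exponential families, they recover the parameter matrix up to a shift and a scaling at a near-optimal rate. They also allow a position-dependent factor in the observation probability, so their model and ours are not nested. Here there is no exponential family, the scale is recovered, and the rate is sharp. In regression with an observed covariate, identification under selection on the outcome was studied in \cite{dh} under a completeness condition, and in \cite{zhang} for additive noise models. In our problem no covariate is observed, each position yields at most one observation, and $M$ may take only three values.

The result has limits. The noise is additive and identically distributed, with a positive density, so the model of \cite{bc} is not a special case of ours. The estimator uses an upper bound on the regularity constants. The constants in the theorem come partly from compactness and are not explicit, and we make no claim about practical performance.

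\section{Results}
\subsection{The problem}
We write $e=(i,j)$ for a position. Let $x_e=m_e+\varepsilon_e$, where the $\varepsilon_e$ are independent with density $g$. Let $f:\rr\to[0,1]$ be measurable. Given $X=(x_e)$, each $x_e$ is revealed independently with probability $f(x_e)$. Thus the value revealed at $e$ has the sub-probability density
\begin{equation}\label{model}
x\mapsto f(x)\,g(x-m_e).
\end{equation}
All three of $M$, $f$ and $g$ are unknown. We assume that the following hold for some $A\ge1$ and $p\in(0,1]$.
\begin{enumerate}
\item[(A1)] The entries of $M$ lie in $[-1,1]$ and sum to zero.
\item[(A2)] There are three intervals, at mutual distances at least $1/A$, each containing at least $mn/A$ entries of $M$.
\item[(A3)] $g=e^{-V}$, where $V$ is locally absolutely continuous. For every $x\ge0$, the suprema of $|V|$ and $|V'|$ on $[-x,x]$, and the total variation of $V'$ there, are at most $A(1+x)^A$.
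\item[(A4)] $p\exp(-A(1+|x|)^A)\le f(x)\le Ap$ for all $x$.
\end{enumerate}
The zero sum in (A1) is a normalization. The noise is not assumed to be centered, so the overall level of the signal is counted as part of $g$. We estimate that level in Section \ref{fsec}. Condition (A3) covers the normal, skew normal, Laplace, logistic, Student and Cauchy laws, and finite normal mixtures. Condition (A4) covers logistic and probit selection, and imposes no smoothness or shape on $f$.

Let $\mu$ be the empirical distribution of the entries of $M$, and put
\[
N:=mnp,\qquad \eta:=(mp)^{-1/2},\qquad\text{so that}\qquad N^{-1/2}\le\eta^2=n/N .
\]
For an $m\times n$ matrix $D$, let $\sigma_i(D)$ be its singular values \emph{divided by $\sqrt{mn}$}. We use the normalized quantities
\[
\langle D,D'\rangle:=\frac1{mn}\sum_e d_ed'_e,\qquad \|D\|_2^2:=\langle D,D\rangle=\sum_i\sigma_i(D)^2,\qquad \|D\|_*:=\sum_i\sigma_i(D).
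\]
Functions act on matrices entrywise. To truncate a number is to replace it by the nearest point of $[-1,1]$. We write $\cu_K$ for the set of $K$-Lipschitz maps from $[-1,1]$ to $[-K,K]$.

\subsection{The estimator}\label{estsec}
The construction uses positive integers $h,K,R,Q,\Lambda,\Theta$. They are chosen in this order, each large enough in terms of $A$ and the earlier ones, so they depend only on $A$. Put $L:=3K^3$ and $\gamma:=1/(32AK^2)$. Let $\ct$ be the finite set of functions $T:\rr\to\{0,\frac1h,\dots,1\}$ that vanish outside $[-h,h)$ and are constant on every interval $[\frac kh,\frac{k+1}h)$, $k\in\zz$. For functions $\ell_1,\ell_2,\ell_3$ on $[-R,R)$ and $\alpha,\alpha'\in[-2,2]$, define
\[
\Gamma(\ell_1,\ell_2,\ell_3;\alpha,\alpha'):=\sup_{|x|\le R-2}\biggl|\int_0^{\alpha'}(\ell_2-\ell_1)(x-s)\,ds-\int_0^{\alpha}(\ell_3-\ell_1)(x-s)\,ds\biggr| .
\]

If $mp<1$, set $\hat M=0$. Otherwise let $J:=\lceil\log_2m\rceil+1$. Assign each position independently to a set $B_0$ with probability $1/2$, to $B_j$ with probability $q_j:=2^{j-J-3}$ for $1\le j\le J$, and to $B_\infty$ with the remaining probability, which exceeds $1/4$. For $T\in\ct$, let $Y^T$ have entry $2T(x_e)/p$ if $e\in B_0$ and $x_e$ is revealed, and entry $0$ otherwise. Start from $\hat M_0=0$, and for $j=1,\dots,J$ carry out the following round. Ties are broken by a fixed rule.
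\begin{enumerate}
\item Obtain $W$ from the singular value decomposition of $\hat M_{j-1}$ by keeping the terms with $\sigma_i>\Theta\eta$.

\item For each $T\in\ct$, start from $Z_1=0$ and do the following for $i=1,\dots,m^2$. Let $u_i$ minimize $\|Y^T-u(Z_i)\|_2$ over nondecreasing $u\in\cu_K$. Obtain $S_i$ from $Z_i-W$ by replacing every nonzero normalized singular value by $1$. Let $Z_{i+1}$ be the truncation of
\[
Z_i+m^{-1}\bigl(Y^T-u_i(Z_i)-\Lambda\eta S_i\bigr).
\]

\item Among all matrices $Z$ produced in step (2), and all $u=(u_T)_{T\in\ct}$ with $u_T\in\cu_L$, choose the pair $(Z,u)$ that minimizes
\[
\sum_{T\in\ct}\|Y^T-u_T(Z)\|_2^2+\Lambda\eta\|Z-W\|_* .
\]

\item Let $b:=\lceil(q_jN)^{1/4}\rceil$ and $k(e):=\lfloor bz_e\rfloor$. For $|k|\le b$, let $G_k:=\{e\in B_j:k(e)=k\}$. Divide $[-R,R)$ into cells of length $1/b$. For nonempty $G_k$, define
\[
H_k(x):=\frac{b}{p|G_k|}\,\#\{e\in G_k: x_e\text{ is revealed and lies in the cell of }x\}
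\]
and $\ell_k:=\log\max\{H_k,1/Q\}$.

\item Put $d(k,l):=\max_T|u_T(k/b)-u_T(l/b)|$. Call $\mathbf k=(k_1,k_2,k_3)$ \emph{admissible} if the three groups are nonempty and their mutual $d$-distances are at least $1/(8AK)$. For such $\mathbf k$, let $(\hat a_{\mathbf k},\hat a'_{\mathbf k})$ minimize $\Gamma(\ell_{k_1},\ell_{k_2},\ell_{k_3};\alpha,\alpha')$ over $\alpha,\alpha'\in[-2,2]\cap(\gamma/b)\zz$ with $|\alpha|\ge\gamma$.

\item Let $(\hat\theta_k)_{|k|\le b}$ minimize
\[
\sum_{\mathbf k\text{ admissible}}|G_{k_1}||G_{k_2}||G_{k_3}|\,(\theta_{k_2}-\theta_{k_1}-\hat a_{\mathbf k})^2
\]
subject to $|\theta_k|\le1$ and $|\theta_k-\theta_l|\le Kd(k,l)$ for all $k,l$. Obtain $\hat M_j$ from the matrix $(\hat\theta_{k(e)})$ by subtracting the average of its entries.
\end{enumerate}
The estimator $\hat M$ is the truncation of $\hat M_J$. For fixed $A$, it requires polynomially many elementary operations, singular value decompositions and convex quadratic programs of polynomial size. Indeed, the Lipschitz regressions are quadratic programs in the fitted values, and the suprema in step (5) are taken over piecewise linear functions.

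\subsection{Error bounds}
The following is the main result.

\begin{thm}\label{main}
Under \textup{(A1)--(A4)}, the estimator of Section \ref{estsec} satisfies
\[
\mse(\hat M)\le C\eta^2+C\eta\sum_i\min\{\sigma_i(M),\eta\},
\]
where $C$ depends only on $A$. In particular, if $M$ has rank at most $r$, then
\[
\mse(\hat M)\le\frac{2Cr}{mp}.
\]
\end{thm}

The first bound also covers matrices that are only approximately of low rank, since it is at most $C\eta^2+C\eta\|M\|_*$. The next theorem shows that the rate cannot be improved, even in the easiest instance of the model. It is the usual lower bound (compare \cite{klt}), arranged so that (A1) and (A2) hold.

\begin{thm}\label{lower}
Let $A\ge8$, $n\ge4$ and $1\le r\le m\le n$. Let $g$ be the standard normal density and $f\equiv p$. For every estimator there is a matrix $M$ of rank at most $r$, satisfying \textup{(A1)} and \textup{(A2)}, at which its mean squared error is at least $\frac1{128}\min\{1,r/(mp)\}$.
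\end{thm}

\begin{remark}
Consider a sequence of problems satisfying (A1), (A3) and (A4) with one constant. By compactness, (A2) eventually holds with a fixed $A$ if every subsequential weak limit of $\mu$ has at least three points in its support. Theorem \ref{main} then gives consistency as soon as $mp/r\to\infty$.
\end{remark}

\begin{remark}
The number $p$ need not be known. Round the fraction of revealed entries up to a power of two. By Chebyshev's inequality, outside an event of probability $C/N\le C\eta^2$, the result is one of boundedly many numbers $p'\in[p/C,Cp]$. Each of these satisfies (A4) with a larger constant that depends only on $A$. Run the estimator with that constant, and add up the error bounds over the possible $p'$.
\end{remark}

\subsection{Proof sketch}
Suppose that we could collect many positions at which $m_e$ equals $t_1$, and likewise for $t_2$ and $t_3$. We would learn the functions $\ell_i=\log f-V(\cdot-t_i)$. Their differences do not involve $f$. This cancellation is familiar from the use of instruments for nonignorable nonresponse \cite{tlr,lwwc}. To remove $V$ as well, we use the identity
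\[
\Gamma(\ell_1,\ell_2,\ell_3;\,t_2-t_1,\,t_3-t_1)=0 .
\]
A Fourier argument shows that no other pair with $\alpha\ne0$ solves this equation, and that the solution is stable. Thus three groups determine their own spacings. This is what steps (4)--(6) exploit.

Steps (2) and (3) find the groups. For at least one $T\in\ct$, the mean of $Y^T$ is an increasing function of $M$. Step (2) is a penalized form of the Isotron algorithm \cite{ks}, in the Lipschitz version of Kakade, Kalai, Kanade and Shamir \cite{kkks}, which was applied to matrices in \cite{gbw}. It yields groups within which $m_e$ has variance about $\eta\|W-M\|_*$.

With $W=0$ this gives only the slow rate $\sqrt{r/(mp)}$. But steps (4)--(6) turn the groups into an estimate of $M$ itself, and thresholding that estimate gives a better center $W$. We show that each round divides the error by four, up to terms of the optimal order. Recentering to pass from a slow rate to a fast one is a known device in sparse stochastic optimization \cite{anw}.

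\subsection{Estimating $f$ and the noise}\label{fsec}
The positions in $B_\infty$ have not been used so far. They provide estimates of $f$ and of the overall level. The estimators are defined in Section \ref{fproof}.

\begin{thm}\label{fthm}
Assume \textup{(A1)--(A4)} and $mp\ge1$, and let $\vartheta:=\mse(\hat M)+N^{-1/2}$. There are estimators $\hat f$, $\hat\xi$ and $\hat g$, the first two computable in polynomial time, with the following properties. The constant $C$ depends only on $A$.
\begin{enumerate}
\item[(a)] If $f/p$ is $A$-Lipschitz on $[-2,2]$, then $\ee\int(\hat f-g(0)f)^2\,d\mu\le Cp^2\vartheta$.
\item[(b)] If $g$ is symmetric about an unknown point $\xi\in[-1,1]$, then $\ee(\hat\xi-\xi)^2\le C\vartheta$.
\item[(c)] Take a sequence of problems with a common $A$, in which $\vartheta\to0$ and $g(x)\le A(1+|x|)^{-2-1/A}$. If no subsequential weak limit of $\mu$ is supported on an arithmetic progression, then $\ee\int(1+|x|)|\hat g(x)-g(x)|\,dx\to0$.
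\end{enumerate}
\end{thm}

For rank $r$ we have $\vartheta\le Cr/(mp)$. So for symmetric noise the uncentered signal $(m_e+\xi)$ is recovered at the minimax rate. In the setting of (c), the matrix $\ee X$ is estimated consistently with no symmetry assumption. The bound in (a) is linear in $\mse(\hat M)$, whereas the analogous bound in \cite{bc}, for the model considered there, gives the power $2/11$.

\subsection{Examples}
The first example shows the size of the selection bias. The other two explain the restrictions in the theorems.

\begin{ex}
Let $g$ be standard normal and $f(x)=pe^{-x^2/2}$. By \eqref{model}, a revealed entry is normal with mean $m_e/2$ and variance $1/2$. A method that treats revealed values as unbiased therefore aims at $M/2$. This applies to the ratio formed by the modified USVT estimator of \cite{bc}.
\end{ex}

\begin{ex}
Condition (A2) cannot be weakened to two intervals. Let $S$ be a rank one matrix of signs with sum zero, and let $p\le1/2$. In the first model, $M=S/2$, the noise is $N(0,1/2)$, and $f\equiv p$. In the second, $M=S$, the noise is $N(0,1)$, and $f(x)=\sqrt2\,p\,e^{1/4-x^2/2}$. In both, \eqref{model} equals $p\pi^{-1/2}\exp(-x^2+s_ex-1/4)$. The data have the same law, so no estimator is consistent in both models.
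\end{ex}

\begin{ex}
Let $M$ have entries in $\{-1,0,1\}$, let $g$ be standard normal, and let $f\equiv p\le1/4$. Put $v(x)=1+\frac12\sin2\pi x$. The pair $(f/v,\,gv)$ gives the same data as $(f,g)$, and the density $gv$ has nonzero mean. So the overall level is not identifiable without a condition such as those in (b) or (c). Taking $v$ proportional to $1+\frac12\cos2\pi x$ shows that the values of $f$ at the entries of $M$ are in general determined only up to a constant factor, as in (a).
\end{ex}

\section{Proof of Theorem \ref{main}}
We may assume that $mp\ge1$, so that $1/n\le1/m\le\eta^2\le1$. The letters $C$ and $c$ denote positive constants that depend only on $A$ and on those of $h,K,R,Q,\Lambda$ that have already been fixed. Until the last line of the section they do not depend on $\Theta$. We write $\avg$ for an average over a finite set, and $|\cdot|$ for the maximum norm on $\rr^{\ct}$. For $T\in\ct$ and $t\in[-1,1]$, let
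\[
\phi_T(t):=\frac1p\int T(x)f(x)g(x-t)\,dx,\qquad \Phi(t):=(\phi_T(t))_{T\in\ct}.
\]
Then $Y^T$ has independent entries and mean $\phi_T(M)$. The first lemma fixes $h$ and $K$.

\begin{lmm}\label{mono}
If $h$ and then $K$ are large enough, then $\phi_T\in\cu_K$ for all $T\in\ct$, and some $T_*\in\ct$ satisfies $\phi_{T_*}'\ge1/K$ on $[-1,1]$.
\end{lmm}

\begin{proof}
By (A3), $\pp(|\varepsilon_e|\le1)\ge2\beta$ for some $\beta=\beta(A)>0$. Let $\tau$ be the continuous function that vanishes on $(-\infty,-2]$, has slope $1$ on $[-2,2]$, then has slope $-\beta$ until it reaches zero, and vanishes afterwards. For $|t|\le1$, the function $\phi_0(t):=\int\tau(x)g(x-t)\,dx$ satisfies
\[
\phi_0'(t)=\ee\,\tau'(t+\varepsilon_e)\ge2\beta-\beta=\beta .
\]
By (A4), $c_0\tau\le f/p$ for some $c_0=c_0(A)>0$. Let $I^*$ be the smallest interval with integer endpoints that contains the support of $\tau$, and take $h$ with $I^*\subseteq[-h,h]$. On each interval $I=[\frac kh,\frac{k+1}h)$, let $T_*$ be the largest multiple of $1/h$ not exceeding $c_0\int_I\tau\big/\int_I(f/p)$. Then $T_*\in\ct$.

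The function $D:=T_*f/p-c_0\tau$ is bounded by $A$, vanishes outside $I^*$, and satisfies $|\int_ID|\le A/h^2$ for each $I$. Hence
\begin{align*}
|\phi_{T_*}'(t)-c_0\phi_0'(t)|&=\Bigl|\int D(x)g'(x-t)\,dx\Bigr|\\
&\le\sum_{I\subseteq I^*}\Bigl(\frac A{h^2}\sup_{I-t}|g'|+\frac Ah\operatorname*{osc}_{I-t}g'\Bigr)\le\frac Ch,
\end{align*}
because (A3) bounds $g'$ and its variation on compact sets. Choose $h$ with $C/h\le c_0\beta/2$. Finally, $0\le\phi_T\le A$ and $|\phi_T'|\le A\int_{-h-1}^{h+1}|g'|$ for every $T$, so any large $K$ works.
\end{proof}

We also take $K\ge Ae^A$. Write $\phi$ for $\phi_{T_*}$, extended to $\rr$ with slope $1$ outside $[-1,1]$. Both $\phi$ and $\phi^{-1}$ are increasing and $K$-Lipschitz, and
\begin{equation}\label{bilip}
K^{-1}|t-t'|\le|\Phi(t)-\Phi(t')|\le K|t-t'|\qquad(t,t'\in[-1,1]).
\end{equation}

The next two lemmas are the reason why the model is identifiable. For a signed measure $\kappa$, write $\|\kappa\|$ for its total variation and $\kappa_i:=\int s^i\,d\kappa(s)$.

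\begin{lmm}\label{fourier}
For each $\beta>0$ there is $\rho=\rho(A,\beta)$ with the following property. If $V$ satisfies \textup{(A3)}, and $\kappa$ is a signed measure on $[-4,4]$ with $\|\kappa\|\le1$ and $|\kappa_1|+|\kappa_2|\ge\beta$, then
\[
\sup_{|x|\le\rho}|(\kappa*V)(x)|\ge1/\rho .
\]
\end{lmm}

\begin{proof}
Otherwise there is a counterexample for each $\rho=1,2,\dots$. Along a subsequence, the measures converge weakly to some $\kappa$. By the Arzel\`a--Ascoli theorem, we may assume that the functions converge locally uniformly to some $V$. Then $|\kappa_1|+|\kappa_2|\ge\beta$ and $\kappa*V\equiv0$. Moreover $V$ has polynomial growth, and $\int e^{-V}\le1$ by Fatou's lemma.

The Fourier transform $\hat\kappa$ is entire and vanishes at the origin to order at most two. So $y^2/\hat\kappa(y)$ extends to a smooth function on an open interval around $0$. Choose a Schwartz probability density $\varphi$ whose Fourier transform has compact support in this interval. (Normalize $|\varphi_0|^2$, where $\hat\varphi_0$ is a narrow smooth bump.) Then $-y^2\hat\varphi(y)/\hat\kappa(y)$ is the Fourier transform of a Schwartz function $\omega$, and $\omega*\kappa=\varphi''$. Therefore
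\[
(\varphi*V)''=\omega*\kappa*V=0,
\]
so $\varphi*V$ is affine. But Jensen's inequality gives $e^{-\varphi*V}\le\varphi*e^{-V}$, and the right side is integrable. The exponential of an affine function is not integrable on $\rr$, so this is a contradiction.
\end{proof}

\begin{lmm}\label{three}
The following holds if $R$ is large enough. Let $t_1,t_2,t_3\in[-1,1]$ have mutual distances at least $\gamma$, and put $a=t_2-t_1$, $a'=t_3-t_1$. Let $F$ be any real function and $\ell_i^*=F-V(\cdot-t_i)$. Then for $\alpha,\alpha'\in[-2,2]$ with $|\alpha|\ge\gamma$,
\[
c\,(|\alpha-a|+|\alpha'-a'|)\le\Gamma(\ell_1^*,\ell_2^*,\ell_3^*;\alpha,\alpha')\le C\,(|\alpha-a|+|\alpha'-a'|).
\]
\end{lmm}

\begin{proof}
Let $\delta_a$ be the point mass at $a$, and let $\lambda_a$ be the signed measure $v\mapsto\int_0^av(s)\,ds$. The expression inside the absolute value in the definition of $\Gamma$ is $(\kappa*V)(x-t_1)$, where
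\[
\kappa:=(\delta_0-\delta_a)*\lambda_{\alpha'}-(\delta_0-\delta_{a'})*\lambda_\alpha
\]
is supported in $[-4,4]$. The measure $(\delta_0-\delta_a)*\lambda_{a'}=\lambda_a+\lambda_{a'}-\lambda_{a+a'}$ is symmetric in $a$ and $a'$. So $\kappa=0$ when $(\alpha,\alpha')=(a,a')$. With $y=\alpha-a$ and $y'=\alpha'-a'$, it follows that $\|\kappa\|\le2(|y|+|y'|)$. This gives the upper bound.

Direct computation gives $\kappa_1=a'\alpha-a\alpha'$ and $\kappa_2=a'\alpha(a'+\alpha)-a\alpha'(a+\alpha')$. Hence
\[
a'\alpha\,(y-y')=\kappa_2-(a+\alpha')\kappa_1,\qquad (a'-a)\,y=\kappa_1-a(y-y').
\]
Since $|a'|$, $|\alpha|$ and $|a'-a|$ are at least $\gamma$, we get $|\kappa_1|+|\kappa_2|\ge2\beta(|y|+|y'|)$ for some $\beta=\beta(\gamma)>0$. If $(y,y')\ne(0,0)$, apply Lemma \ref{fourier} to $\kappa/(2|y|+2|y'|)$. This gives the lower bound whenever $R\ge\rho(A,\beta)+3$.
\end{proof}

Fix such an $R$, taking also $R\ge\rho(A,1/(4A))+4$ for use in Section \ref{fproof}. Then fix $Q$ so that $f(x)g(y)/p\ge1/Q$ for $|x|\le R$ and $|y|\le R+1$.

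We turn to steps (2) and (3). Let $E^T:=Y^T-\phi_T(M)$, and let $\mathcal Z$ be the set of matrices with entries in $[-1,1]$. The next bound is uniform, which allows every round to reuse the matrices $Y^T$.

\begin{lmm}\label{dev}
There are a constant $C_1$ and an event $\Omega_0$ of probability at least $1-e^{-n}$ on which the following holds. For all $T\in\ct$, $u,v\in\cu_L$ and $Z\in\mathcal Z$, we have $\|Y^T\|_2^2\le C_1/p$ and
\begin{equation}\label{deveq}
|\langle E^T,u(Z)-v(M)\rangle|\le C_1\eta\bigl(\|Z-M\|_*+\|u(Z)-v(M)\|_2+\eta\bigr).
\end{equation}
\end{lmm}

\begin{proof}
Fix $T$ and drop it from the notation. The entries of $Y$ satisfy $0\le y_e\le2/p$, $\ee y_e\le A$ and $\pp(y_e\ne0)\le\bar p:=\min\{1,Ap\}$. In particular $\operatorname{Var}(y_e)\le2A/p$. For $u\in\cu_L$ and $s>0$, let
\[
\mathcal D_{u,s}:=\{u(Z)-u(M):Z\in\mathcal Z,\ \|Z-M\|_*\le s\}.
\]
We first show that
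\begin{equation}\label{meansup}
\ee\sup_{D\in\mathcal D_{u,s}}|\langle E,D\rangle|\le C(\eta s+\eta^2).
\end{equation}
Couple the $y_e$ with independent Bernoulli$(\bar p)$ variables $\omega_e$ so that $y_e\le2\omega_e/p$. Let $\pi_e$ be independent uniform signs. Extend $u$ by constants to $\rr$. The maps $t\mapsto\frac{py_e}{2L}(u(m_e+t)-u(m_e))$ are contractions that vanish at $0$. Evaluate them at $t=\omega_e(z_e-m_e)$. By symmetrization and the contraction principle \cite[Theorem 4.12]{lt}, the left side of \eqref{meansup} is at most
\begin{equation}\label{rad}
\frac CN\,\ee\sup_Z\Bigl|\sum_e\pi_e\omega_e(z_e-m_e)\Bigr|\le\frac{2C}N\,\ee\sup_Z\Bigl|\sum_e(G-\ee G)_e(z_e-m_e)\Bigr| .
\end{equation}
Here $G$ has independent Bernoulli$(\bar p/2)$ entries, and we used that the positive and negative parts of $(\pi_e\omega_e)$ both have the law of $G$.

View $G$ as a bipartite graph on $\nu=m+n$ vertices, and let $\bar d=\nu\bar p/2$. We use the following case of \cite[Theorem 2.1]{llv}, valid for independent edges with largest edge probability $\bar d/\nu$. With probability at least $1-\nu^{-2}$, if the edges at any set of at most $10\nu/\bar d$ vertices are deleted, and the resulting graph $G'$ has maximum degree $d'$, then the unnormalized operator norm of $G'-\ee G$ is at most $C(\sqrt{\bar d}+\sqrt{d'})$.

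Let $k=\lfloor10\nu/\bar d\rfloor+1$. The number of edges meeting a given set of at most $k$ vertices is binomial with mean at most $k\bar d$. By Chernoff's bound, it exceeds $10k\bar d$ with probability at most $e^{-10k\bar d}\le e^{-100\nu}$. So with probability at least $1-e^{-\nu}$ no such set meets more than $10k\bar d$ edges. In that case fewer than $k$ vertices have degree above $20\bar d$, and they meet at most $10k\bar d\le110\nu$ edges. Delete these edges. We find that, with probability at least $1-2\nu^{-2}$, the matrix $G-\ee G$ is the sum of a matrix of operator norm at most $C\sqrt{np}$ and a zero-one matrix with at most $110\nu$ ones. The last supremum in \eqref{rad} is then at most $C\sqrt{np}\cdot s\sqrt{mn}+Cn$. It is always at most $2mn$. This proves \eqref{meansup}.

Next, let $\mathcal D$ be a fixed family of matrices with entries bounded by $2L$. The sums $\langle E,D\rangle$ have independent terms bounded by $C/N$, and variance at most $C\|D\|_2^2/N$. Recall that $n/N=\eta^2$. Talagrand's inequality, in the form of \cite[Theorem 3]{massart}, shows that for $x\ge1$, with probability at least $1-e^{-xn}$,
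\begin{equation}\label{tal}
\sup_{\mathcal D}|\langle E,D\rangle|\le2\,\ee\sup_{\mathcal D}|\langle E,D\rangle|+Cx\bigl(\eta\sup_{\mathcal D}\|D\|_2+\eta^2\bigr).
\end{equation}
If $\mathcal D=\{D\}$, the expectation on the right is at most $C\eta\|D\|_2$. If $\mathcal D=\mathcal D_{u,s}$, then $\sup_{\mathcal D}\|D\|_2\le Ls$.

Let $\mathcal N$ be an $\eta^2$-net of $\cu_L$ in the supremum norm with $\log|\mathcal N|\le C/\eta^2\le Cn$. Apply \eqref{tal}, for every $T$, to the following families:
\begin{itemize}
\item the all-ones matrix;
\item each single matrix $u(M)-v(M)$ with $u,v\in\mathcal N$;
\item each $\mathcal D_{u,s}$ with $u\in\mathcal N$ and $s=2^i\eta$, $0\le i\le\lceil\log_2(2m)\rceil$.
\end{itemize}
There are at most $e^{Cn}$ cases. If $x$ is a large constant, they all hold on an event $\Omega_0$ of the required probability.

On $\Omega_0$, the first case gives $\avg_ey_e\le C$. Hence $\|Y\|_2^2\le C/p$ and $\avg_e|E_e|\le C$. Every $Z\in\mathcal Z$ has $\|Z-M\|_*\le2\sqrt m\le2m\eta$. So the other cases give, for $u,v\in\mathcal N$,
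\[
|\langle E,u(Z)-v(M)\rangle|\le C\eta\bigl(\|Z-M\|_*+\|u(M)-v(M)\|_2+\eta\bigr).
\]
Passing from $\mathcal N$ to $\cu_L$ changes each side by at most $C\eta^2$. Finally, $\|u(M)-v(M)\|_2\le\|u(Z)-v(M)\|_2+L\|Z-M\|_*$.
\end{proof}

Fix $\Lambda\ge2C_1|\ct|$. The comparison function $\tilde u$ in the next proof plays the role of the optimality property of Lipschitz isotonic regression used in \cite{kkks}.

\begin{lmm}\label{sort}
On $\Omega_0$, in every round, the pair $(Z,u)$ chosen in step \textup{(3)} satisfies
\[
\avg_e|u(z_e)-\Phi(m_e)|^2\le C\Delta,\qquad\text{where }\Delta:=\eta\|W-M\|_*+\eta^2 .
\]
\end{lmm}

\begin{proof}
Consider the run of step (2) with $T=T_*$, and write $Y$ and $E$ for $Y^{T_*}$ and $E^{T_*}$. Let $P_i:=Y-u_i(Z_i)-\Lambda\eta S_i$. Since $u=0$ is allowed in the regression, $\|Y-u_i(Z_i)\|_2\le\|Y\|_2$. Also $\|S_i\|_2^2\le m$. Hence $\|P_i\|_2^2\le C/p$. Truncation does not increase the distance to $M$, so
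\[
\|Z_{i+1}-M\|_2^2\le\|Z_i-M\|_2^2-\frac2m\langle P_i,M-Z_i\rangle+\frac C{m^2p}.
\]
Summing over $i\le m^2$, we find an index $i$ with $\langle P_i,M-Z_i\rangle\le C\eta^2$. Now $\langle S_i,Z_i-W\rangle=\|Z_i-W\|_*$ and $\langle S_i,M-W\rangle\le\|M-W\|_*$. Therefore
\begin{equation}\label{regret}
\langle Y-u_i(Z_i),M-Z_i\rangle+\Lambda\eta\|Z_i-W\|_*\le C\Delta .
\end{equation}

Let $w:=\phi^{-1}\circ u_i$. It is $K^2$-Lipschitz and bounded by $2K^2$, so $w\in\cu_L$. We claim that
\[
\tilde u(z):=u_i(z)-\frac{w(z)-z}K
\]
is a nondecreasing member of $\cu_K$. Since $\phi^{-1}$ is increasing and $K$-Lipschitz, $\tilde u(z)$ lies between $u_i(z)$ and $\phi(z)$, and hence in $[-K,K]$. Almost everywhere we have $0\le u_i'\le K$ and $u_i'/K\le w'\le Ku_i'$, so
\[
\frac1K\le\tilde u'\le\Bigl(1-\frac1{K^2}\Bigr)u_i'+\frac1K\le K .
\]
This proves the claim. As $u_i$ is a least squares fit over a convex set that contains $\tilde u$, we obtain $\langle Y-u_i(Z_i),w(Z_i)-Z_i\rangle\ge0$. Together with \eqref{deveq}, this gives
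\begin{align*}
\langle Y-u_i(Z_i),M-Z_i\rangle&\ge\langle\phi(M)-\phi(w(Z_i)),M-w(Z_i)\rangle+\langle E,M-w(Z_i)\rangle\\
&\ge\frac1{2K}\|M-w(Z_i)\|_2^2-C_1\eta\|Z_i-W\|_*-C\Delta .
\end{align*}
Since $\Lambda\ge2C_1$, \eqref{regret} now yields
\begin{equation}\label{goodcand}
\|M-w(Z_i)\|_2^2+\eta\|Z_i-W\|_*\le C\Delta .
\end{equation}

For any pair $(Z,u)$ competing in step (3), put $d_T:=\|u_T(Z)-\phi_T(M)\|_2$. Then
\[
\|Y^T-u_T(Z)\|_2^2-\|E^T\|_2^2=d_T^2-2\langle E^T,u_T(Z)-\phi_T(M)\rangle .
\]
By \eqref{deveq}, the last term is at most $d_T^2/2+2C_1\eta\|Z-W\|_*+C\Delta$ in absolute value. By the choice of $\Lambda$, the objective of step (3), minus $\sum_T\|E^T\|_2^2$, thus lies between
\[
\frac12\sum_Td_T^2-C\Delta\qquad\text{and}\qquad\frac32\sum_Td_T^2+2\Lambda\eta\|Z-W\|_*+C\Delta .
\]
One competitor is $Z=Z_i$, with $u_T$ the composition of $\phi_T$ and the truncation of $w$. For this pair the upper bound is at most $C\Delta$, by \eqref{goodcand}. Hence the minimizer has $\sum_Td_T^2\le C\Delta$.
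\end{proof}

We now analyze steps (4)--(6). Given $b$, let $\bar f(x)$ be the average of $f/p$ over the cell of $x$, and put
\[
\ell_e^*:=\log\bar f-V(\cdot-m_e).
\]
Write $\|\cdot\|_R$ for the norm of $L^2[-R,R]$.

\begin{lmm}\label{hist}
Let $B$ be a fixed nonempty set of positions, divided into fixed groups $G_k=\{e\in B:k(e)=k\}$, $|k|\le b$. Let $\theta_k\in[-1,1]$, and define $H_k$ and $\ell_k$ as in step \textup{(4)}. For nonempty $G_k$ and $x\in[-R,R)$,
\begin{equation}\label{hist1}
\ee\bigl(H_k(x)-\bar f(x)g(x-\theta_k)\bigr)^2\le C\Bigl(\frac b{p|G_k|}+\frac1{b^2}+\avg_{e\in G_k}(m_e-\theta_k)^2\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{hist2}
\ee\avg_{e\in B}\|\ell_{k(e)}-\ell_e^*\|_R^2\le C\Bigl(\frac{b^2}{p|B|}+\frac1{b^2}+\avg_{e\in B}(m_e-\theta_{k(e)})^2\Bigr).
\end{equation}
\end{lmm}

\begin{proof}
Let $I$ be the cell of $x$. The count in $H_k(x)$ is a sum of independent indicators with means at most $Cp/b$. So $\operatorname{Var}H_k(x)\le Cb/(p|G_k|)$. Also
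\[
\ee H_k(x)=\avg_{e\in G_k}\frac bp\int_If(y)g(y-m_e)\,dy,
\]
and $|g(y-m_e)-g(x-\theta_k)|\le C(1/b+|m_e-\theta_k|)$ for $y\in I$. This proves \eqref{hist1}.

The map $y\mapsto\log\max\{y,1/Q\}$ is $Q$-Lipschitz, and $\bar f(x)g(x-\theta_k)\ge1/Q$. Hence for $e\in G_k$,
\[
|\ell_k(x)-\ell_e^*(x)|\le Q\,|H_k(x)-\bar f(x)g(x-\theta_k)|+C|m_e-\theta_k| .
\]
Square, integrate over $x$ and average over $e\in B$. As there are at most $3b$ groups, \eqref{hist2} follows.
\end{proof}

We also need a fact about random subsets. Let $B$ contain each position independently with probability $q$. Let $\Omega_B$ be the event $|B|\ge qmn/2$, let $\mu_B$ be the empirical distribution of $(m_e)_{e\in B}$, and let $\mathcal W_B$ be the $L^1$ distance between the distribution functions of $\mu_B$ and $\mu$. The integrals of a $1$-Lipschitz function against $\mu_B$ and $\mu$ differ by at most $\mathcal W_B$. We have
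\begin{equation}\label{subset}
\pp(\Omega_B^c)\le\frac4{qmn},\qquad \ee(\mathcal W_B;\Omega_B)\le\frac C{\sqrt{qmn}} .
\end{equation}
The first bound is Chebyshev's inequality. For the second, given $|B|$ the set $B$ is a uniform sample without replacement. So at each point the distribution function of $\mu_B$ is unbiased and has variance at most $1/|B|$.

\begin{lmm}\label{calib}
Let $(Z,u)$ be the pair chosen in round $j$, and let $\delta^2:=\avg_e|u(z_e)-\Phi(m_e)|^2$. Then
\[
\ee\|\hat M_j-M\|_2^2\le C\bigl(\ee\delta^2+(q_jN)^{-1/2}\bigr).
\]
\end{lmm}

\begin{proof}
Write $B=B_j$ and $q=q_j$. The left side is bounded, so we may assume that $qN\ge1$. By \eqref{subset}, it suffices to work on $\Omega_B$. Put
\[
\zeta_e:=|u(k(e)/b)-\Phi(m_e)|,\qquad\text{so that}\qquad\avg_e\zeta_e^2\le2\delta^2+2L^2/b^2 .
\]
Let $\theta_k$ be the truncation of $\phi^{-1}(u_{T_*}(k/b))$. Then $(\theta_k)$ is feasible in step (6), and $|\theta_{k(e)}-m_e|\le K\zeta_e$. For $e\in B$, define
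\[
\epsilon_e:=\zeta_e+\frac1b+\|\ell_{k(e)}-\ell_e^*\|_R,\qquad\mathcal E:=\avg_{e\in B}\epsilon_e^2 .
\]

We first bound $\mathcal E$. Let $\mathcal F$ be generated by $B_0,\dots,B_{j-1}$ and the data at these positions. The pair $(Z,u)$ is $\mathcal F$-measurable. Given $\mathcal F$, each position lies in $B$ with probability at most $4q$, because $B_\infty$ has probability more than $1/4$. Hence
\[
\ee\Bigl(\avg_{e\in B}\zeta_e^2;\Omega_B\Bigr)\le8\,\ee\avg_e\zeta_e^2 .
\]
Given $\mathcal F$ and $B$, the groups are fixed and the data in $B$ have their original law. So \eqref{hist2} and the choice of $b$ give
\begin{equation}\label{Ebound}
\ee(\mathcal E;\Omega_B)\le C\bigl(\ee\delta^2+(qN)^{-1/2}\bigr).
\end{equation}

The rest of the argument is deterministic. Take $e_1,e_2,e_3\in B$. Let $\mathbf k=(k(e_1),k(e_2),k(e_3))$, $t_i=m_{e_i}$ and $\epsilon=\epsilon_{e_1}+\epsilon_{e_2}+\epsilon_{e_3}$. Let $\operatorname{gap}(t_1,t_2,t_3)$ be the smallest of the three mutual distances. We claim:
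\begin{enumerate}
\item[(i)] If $\mathbf k$ is admissible, then $|\hat a_{\mathbf k}-(t_2-t_1)|\le C\epsilon$.
\item[(ii)] If $\mathbf k$ is not admissible and $\operatorname{gap}\ge1/(4A)$, then $\epsilon\ge1/(8AK)$.
\end{enumerate}
Each $d(k_i,k_l)$ differs from $|\Phi(t_i)-\Phi(t_l)|$ by at most $\epsilon$. With \eqref{bilip}, this gives (ii). In (i) we may assume that $\epsilon\le1/(16AK)$, since the left side is at most $4$. Then the same comparison gives $\operatorname{gap}\ge2\gamma$. Rounding $(t_2-t_1,t_3-t_1)$ toward zero gives a competitor in step (5) at distance at most $\gamma/b$ in each coordinate. By the Cauchy--Schwarz inequality, replacing each $\ell_{k_i}$ by $\ell^*_{e_i}$ changes $\Gamma$ by at most $C\epsilon$. The upper bound in Lemma \ref{three} shows that the minimum in step (5) is at most $C\epsilon$. The lower bound, applied at the minimizer, then gives (i).

By the constraints in step (6), the map $u(k/b)\mapsto\hat\theta_k$ is well defined and $K$-Lipschitz. Extend it to a $K$-Lipschitz map $\psi:\rr^{\ct}\to[-1,1]$, and let $\chi(t):=\psi(\Phi(t))-t$. Then $|\chi|\le2$, $\chi$ is $(K^2+1)$-Lipschitz, and
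\begin{equation}\label{chi}
|\hat\theta_{k(e)}-m_e-\chi(m_e)|\le K\zeta_e\qquad\text{for every position }e .
\end{equation}
The objective of step (6) is a sum over those triples $(e_1,e_2,e_3)\in B^3$ for which $\mathbf k$ is admissible. By (i), its value at $(\theta_k)$ is at most $C|B|^3\mathcal E$, and so is its value at $(\hat\theta_k)$. By (i) and \eqref{chi}, the sum of $(\chi(t_2)-\chi(t_1))^2$ over these triples is at most $C|B|^3\mathcal E$. For the other triples with $\operatorname{gap}\ge1/(4A)$, (ii) gives $(\chi(t_2)-\chi(t_1))^2\le16\le C\epsilon^2$.

Let $\omega:=\min\{1,(4A\operatorname{gap}-1)_+\}$. We have shown that the integral of $\omega\cdot(\chi(t_2)-\chi(t_1))^2$ against $\mu_B^{\otimes3}$ is at most $C\mathcal E$. The integrand is $C$-Lipschitz in each variable, so
\[
\mathcal I:=\int\omega(t_1,t_2,t_3)\,(\chi(t_2)-\chi(t_1))^2\,d\mu^{\otimes3}\le C(\mathcal E+\mathcal W_B).
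\]

We now use (A2). For $t\in[-1,1]$, let $D(t)$ be the union of those of the three intervals that are at distance at least $1/(2A)$ from $t$. There are at least two of them. Consequently $\int\omega(t,s,s')\,d\mu(s')\ge1/A$ for $s\in D(t)$, and $\mu(D(t)\cap D(t'))\ge1/A$ for all $t,t'$. Averaging over $s\in D(t)\cap D(t')$ gives
\[
(\chi(t)-\chi(t'))^2\le2A\int_{D(t)}(\chi(s)-\chi(t))^2\,d\mu(s)+2A\int_{D(t')}(\chi(s)-\chi(t'))^2\,d\mu(s).
\]
Integrating over $t$ and $t'$, we obtain $\operatorname{Var}_\mu(\chi)\le2A^2\mathcal I$.

Finally, the entries of $M$ and of $\hat M_j$ both sum to zero. So $\|\hat M_j-M\|_2^2$ is the variance of the numbers $\hat\theta_{k(e)}-m_e$ over all positions. By \eqref{chi},
\[
\|\hat M_j-M\|_2^2\le2\operatorname{Var}_\mu(\chi)+2K^2\avg_e\zeta_e^2\le C(\mathcal E+\mathcal W_B+\delta^2+b^{-2}).
\]
Take expectations, and use \eqref{subset} and \eqref{Ebound}.
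\end{proof}

The last lemma describes step (1).

\begin{lmm}\label{thresh}
Let $\tau>0$, and obtain $W$ from a matrix $D$ by keeping the terms of its singular value decomposition with $\sigma_i(D)>\tau$. Then
\[
\|W-M\|_*\le7\sum_i\min\{\sigma_i(M),\tau\}+\frac6\tau\|D-M\|_2^2 .
\]
\end{lmm}

\begin{proof}
Obtain $M'$ from $M$ by the same thresholding. Let $k$ be its rank and $s=\|D-M'\|_2$. By the Eckart--Young theorem, $\sum_{i>k}\sigma_i(D)^2\le s^2$. So $W$ has rank at most $k+s^2/\tau^2$, and $\|D-W\|_2^2\le k\tau^2+s^2$. Thus $W-M'$ has rank at most $2(k\tau^2+s^2)/\tau^2$, and $\|W-M'\|_2\le2(k\tau^2+s^2)^{1/2}$. The Cauchy--Schwarz inequality gives
\[
\|W-M'\|_*\le3(k\tau+s^2/\tau).
\]
To finish, use $s^2\le2\|D-M\|_2^2+2\tau\|M-M'\|_*$ and $k\tau+\|M-M'\|_*=\sum_i\min\{\sigma_i(M),\tau\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v_j:=\ee\|\hat M_j-M\|_2^2$ and $\Sigma:=\sum_i\min\{\sigma_i(M),\eta\}$. The quantity $\delta$ in Lemma \ref{calib} is bounded by $2L$, and $\pp(\Omega_0^c)\le e^{-n}\le\eta^2$. Since $N^{-1/2}\le\eta^2$, Lemmas \ref{sort} and \ref{calib} give
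\[
v_j\le C_2\bigl(\eta\,\ee\|W-M\|_*+q_j^{-1/2}\eta^2\bigr).
\]
Here $W$ is the matrix from round $j$, and $C_2$ does not depend on $\Theta$. Fix $\Theta\ge24C_2$, and apply Lemma \ref{thresh} with $D=\hat M_{j-1}$ and $\tau=\Theta\eta$. We obtain
\[
v_j\le\tfrac14v_{j-1}+7C_2\Theta\eta\Sigma+C_2\,2^{(J-j+3)/2}\eta^2 .
\]
Now $v_0\le1$, $4^{-J}\le1/m\le\eta^2$, and $\sum_{i\ge0}4^{-i}2^{i/2}<\infty$. Iterating, and noting that truncation does not increase the error, we get $\mse(\hat M)\le v_J\le C\eta^2+C\eta\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{lower}}
We use Assouad's method. Let $\epsilon^2:=\frac1{64}\min\{1,r/(mp)\}$. Divide the rows into $r$ blocks of size at most $2m/r$, and let $l(i)$ be the block of row $i$. For an $r\times\lfloor n/2\rfloor$ array of signs $\pi$, let $D$ be the $m\times\lfloor n/2\rfloor$ matrix with entries
\[
d_{ij}=\tfrac12\,\mathbf 1\{j\le n/4\}+\epsilon\,\pi_{l(i),j}.
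\]
Let $M=[D,-D]$, with a zero column appended if $n$ is odd. Rows in the same block coincide, so $M$ has rank at most $r$. Condition (A1) is clear. Condition (A2) holds with the intervals of radius $1/8$ around $0$ and $\pm1/2$, because $\lfloor n/4\rfloor\ge n/7$.

Changing one sign moves at most $4m/r$ entries, each by $2\epsilon$. The Kullback--Leibler divergence between the two laws of the data is at most $(4m/r)\cdot2p\epsilon^2\le1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$. At an entry that was moved, the two squared errors of any estimate add up to at least $2\epsilon^2$. So the average of the two risks at that entry is at least $3\epsilon^2/4$. At least $4/5$ of the entries depend on a sign. Averaging over uniform $\pi$, the mean squared error is therefore at least $\epsilon^2/2$. \qed

\section{Proof of Theorem \ref{fthm}}\label{fproof}
Let $B=B_\infty$, $b=\lceil N^{1/4}\rceil$, $k(e)=\lfloor b\hat m_e\rfloor$ and $t_e=k(e)/b$. Form $G_k$, $H_k$ and $\ell_k$ from $B$ as in step (4), and put
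\[
\epsilon_e:=\|\ell_{k(e)}-\ell^*_e\|_R+|t_e-m_e| .
\]
All the losses in the theorem, after dividing by $p^2$ in (a), will be bounded by a constant. So by \eqref{subset} we may work on $\Omega_B$, where $|B|\ge mn/8$, and the expectations below are restricted to this event. We then have $\ee\,\mathcal W_B\le C\vartheta$. Given the partition and the data outside $B$, the groups are fixed and the data in $B$ have their original law. Thus Lemma \ref{hist} applies with $\theta_k=k/b$, and
\begin{equation}\label{eps}
\ee\avg_{e\in B}\epsilon_e^2\le C\vartheta .
\end{equation}

For (a), let $\hat f=pu$, where $u\in\cu_K$ minimizes $\avg_{e\in B}(u(t_e)-H_{k(e)}(t_e))^2$. The function $u_0:=g(0)f/p$ belongs to $\cu_K$, because $K\ge Ae^A$. Also $|\bar f-f/p|\le A/b$ on $[-1,1]$. By \eqref{hist1} with $x=\theta_k$, the objective at $u_0$ has expectation at most $C\vartheta$. Hence $\ee\avg_{e\in B}(u-u_0)^2(t_e)\le C\vartheta$. Since $u-u_0$ is bounded and Lipschitz, replacing $t_e$ by $m_e$, and then $\mu_B$ by $\mu$, preserves this bound up to a constant.

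For (b), given $e,e'\in B$ and $z\in[-1,1]$, let
\[
\Gamma_{ee'}(z):=\sup_{|y|\le R-2}\biggl|\int_{-y}^y(\ell_{k(e')}-\ell_{k(e)})\Bigl(z+\frac{t_e+t_{e'}}2+s\Bigr)\,ds\biggr| .
\]
Let $\hat\xi$ minimize $\avg_{e,e'\in B}\Gamma_{ee'}(z)^2$ over $z\in[-1,1]\cap b^{-1}\zz$. Define $\Gamma^*_{ee'}$ in the same way, with $\ell^*_e,\ell^*_{e'},m_e,m_{e'}$ in place of their estimates. The function
\[
U:=\ell^*_{e'}-\ell^*_e=V(\cdot-m_e)-V(\cdot-m_{e'})
\]
is $C$-Lipschitz on $[-R,R]$, so $|\Gamma_{ee'}-\Gamma^*_{ee'}|\le C(\epsilon_e+\epsilon_{e'})$. By the symmetry of $g$, the function $U$ is odd about $x_0:=\xi+(m_e+m_{e'})/2$. With $a=z-\xi$, the integral in $\Gamma^*_{ee'}(z)$ therefore equals
\[
\int_{a-y}^{a+y}U(x_0+s)\,ds=\int_{y-a}^{y+a}U(x_0+s)\,ds=(\kappa*V)(x_0+y),
\]
where $\kappa=(\delta_{m_e}-\delta_{m_{e'}})*(\lambda_a-\lambda_{-a})$. This measure is supported in $[-3,3]$, with $\|\kappa\|\le4|a|$ and $|\kappa_1|=2|a||m_e-m_{e'}|$. So $\Gamma^*_{ee'}(z)\le C|a|$ always. By Lemma \ref{fourier} and the choice of $R$, also $\Gamma^*_{ee'}(z)\ge c|a|$ whenever $|m_e-m_{e'}|\ge1/(2A)$.

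By (A2), the proportion of such pairs in $B^2$ is at least $A^{-2}-C\mathcal W_B$. By Markov's inequality, it is at least $A^{-2}/2$ outside an event of probability $C\vartheta$. In that case, comparing $\hat\xi$ with the grid point nearest to $\xi$ gives
\[
(\hat\xi-\xi)^2\le C\Bigl(b^{-2}+\avg_{e\in B}\epsilon_e^2\Bigr).
\]
Now (b) follows from \eqref{eps}.

For (c), let $\mathcal V$ be the set of functions $U$ with two properties. First, $e^{-U}$ is a probability density obeying the tail bound in (c). Second, for each $x\ge0$, both $|U|$ and the Lipschitz constant of $U$ on $[-x,x]$ are at most $A(1+x)^A$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\mathcal V$ is compact for locally uniform convergence. On $\mathcal V$, this convergence implies convergence of the densities in $L^1((1+|x|)\,dx)$.

For each integer $i\ge1$, define $\ell_k$ on $[-i,i)$ with a corresponding constant $Q$. Lemma \ref{hist} holds on each such window, with constants depending on $i$. Write
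\[
[w]:=\sum_{i\ge1}2^{-i}\min\{1,\|w\|_{L^2[-i,i]}\},
\]
where the $i$-th term uses the $i$-th version of any $\ell_k$ that occurs in $w$. Let $\hat g=e^{-\hat V}$, where $\hat V$ minimizes
\[
\avg_{e,e'\in B}\bigl[\ell_{k(e)}-\ell_{k(e')}+U(\cdot-t_e)-U(\cdot-t_{e'})\bigr]
\]
over $U\in\mathcal V$. By \eqref{eps} on each window, the value at $U=V$ tends to zero in probability, and hence so does the value at $\hat V$. Let $D=\hat V-V$. We use the triangle inequality for $[\,\cdot\,]$, and then the equicontinuity of $\mathcal V$ to replace $t_e$ by $m_e$ and $\mu_B$ by $\mu$. This shows that
\begin{equation}\label{period}
\iint\bigl[D(\cdot-t)-D(\cdot-t')\bigr]\,d\mu(t)\,d\mu(t')\to0
\end{equation}
in probability.

Every subsequence has a further subsequence along which \eqref{period} holds almost surely. Fix such an outcome, and take any limit point of $(\hat V,V,\mu)$ along it. The limit of $D$ is continuous and is invariant under translation by every difference of two points in the support of the limit of $\mu$. By hypothesis these differences generate a dense subgroup of $\rr$, so the limit of $D$ is constant. The constant is zero, because both limiting densities integrate to one. Thus $\int(1+|x|)|\hat g-g|\,dx\to0$ in probability. This quantity is bounded, so (c) follows. \qed

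\end{document}
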